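\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nb}{\bar n}
\begin{document}
\title{Reversibility of continuous-variable quantum cloning without joint measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known schemes for reversing the Gaussian cloning of coherent states require a joint Bell measurement on a clone and an anti-clone. We show that cloning can be reversed even when every output mode is in a different laboratory. After one use of the $1\rightarrow2$ cloner, separate measurements of modular quadratures allow an exact, heralded restoration of any input. The success probability is $0.3457$ for the symmetric cloner, a case previously stated to be impossible. For many uses we find a sharp threshold for deterministic reversal. If the eavesdropper's clone has fidelity below $e/(e+1)$, all but $O(\log(1/\epsilon))$ modes of a long block can be restored with diamond-norm error $\epsilon$, with no assumption on the input state or its energy. Above this value every local protocol loses a finite fraction of the modes. The symmetric $1\rightarrow M$ cloner is reversible in this sense for all $M$. The deterministic results follow from an entropic criterion that we prove for general Gaussian machines.
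\end{abstract}
\maketitle

\section{Introduction}

An unknown quantum state cannot be copied perfectly \cite{WZ}. A cloning machine can only spread it over several imperfect clones and an ancilla. For coherent states, the optimal Gaussian machines consist of an amplifier and beam splitters, and the ancilla leaves them in the form of phase-conjugate anti-clones \cite{Cerf00,Braunstein01,Fiurasek01}. Since the machine is unitary, one may ask whether the state can be brought back into one clone by local operations and classical communication (LOCC). This is an instance of correcting a channel by measuring its environment \cite{GW}.

For qubits, Bru\ss\ \emph{et al.} \cite{Bruss01} found a deterministic reversal based on a Bell measurement, and a conditional one in which the three outputs stay apart. Filip, Fiur\'a\v{s}ek and Marek \cite{FFM} carried the first method over to continuous variables (CV). They reversed the asymmetric $1\rightarrow2$ cloner and the symmetric $1\rightarrow M$ cloner by Bell measurements on pairs formed by a clone and an anti-clone. They also stated that conditional restoration with unit fidelity by separate measurements is impossible for CV cloning. A reversible CV cloner has since been built \cite{Yoshikawa}, and feed-forward from a monitored environment has been used against loss \cite{Machinaga}. However, we know of no scheme that reverses CV cloning completely without a joint operation on different outputs.

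In this paper, we remove the joint measurement. We first give an exact conditional reversal of a single use of the cloner, which shows that the impossibility statement of Ref.~\cite{FFM} fails once non-Gaussian operations are allowed. We then determine when many uses can be reversed deterministically. For the asymmetric cloner the threshold lies at fidelity $e/(e+1)\approx0.731$ of the eavesdropper's clone, so the symmetric cloner, with fidelity $2/3$, is reversible. The same holds for every symmetric $1\rightarrow M$ cloner with all its $2M-1$ outputs separated. In the cryptographic picture of Ref.~\cite{FFM}, the eavesdroppers can undo their attack without ever meeting, and without any help from the sender Alice.

Our criterion has the min-cut form found by Horodecki, Oppenheim and Winter for state merging and entanglement of assistance \cite{HOW}; see also Refs.~\cite{SVW,DH}. Those results concern known finite-dimensional states. Here the input is unknown, may be entangled across the uses, and has unbounded energy. In addition, the cloners satisfy one of the cut conditions with equality, so a comparison of rates is not enough. We borrow from Refs.~\cite{CW,CGB} the idea of splitting the error into one term for each set of parties and smoothing each term separately. Our measurements are those of Zak \cite{Zak} and of Gottesman, Kitaev and Preskill \cite{GKP}. Averages over symplectic lattices have been used before in bosonic coding \cite{HP,ZJ} and to construct CV designs \cite{CIBA}.

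The conditional reversal is derived in Section II. In Section III we prove the general criterion. We apply it to the asymmetric cloner in Section IV and to the $1\rightarrow M$ cloner in Section V. Section VI contains the conclusions and the questions left open.

\section{Conditional reversal of asymmetric cloning}

We use quadratures with $[x,p]=i$ and vacuum variance $1/2$. We collect them in a vector $r$ with $[r,r^T]=i\Omega$ and write $W(\mu)=\exp(i\mu^Tr)$. The asymmetric cloner \cite{Fiurasek01,FFM} transforms Alice's mode $A$ and two vacuum modes $1,2$ into Bob's clone $B$, a second clone $C$ and an anti-clone $D$. In the Heisenberg picture,
\begin{equation}\label{cloner}
\begin{aligned}
x_B&=x_A-\eta_1, & p_B&=p_A-\eta_2,\\
x_C&=x_A+\xi_1, & p_C&=p_A+\xi_2,\\
x_D&=x_C-\eta_1, & p_D&=-p_C+\eta_2,
\end{aligned}
\end{equation}
where
\begin{equation}\label{noise}
\begin{aligned}
\xi_1&=-e^{\gamma}\frac{x_1-x_2}{\sqrt2}, & \eta_2&=-e^{-\gamma}\frac{p_1-p_2}{\sqrt2},\\
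\eta_1&=-e^{-\gamma}\frac{x_1+x_2}{\sqrt2}, & \xi_2&=-e^{\gamma}\frac{p_1+p_2}{\sqrt2}.
\end{aligned}
\end{equation}
Each line of Eq.~(\ref{noise}) is a conjugate pair, and the two lines belong to independent modes. The variances of $\eta_i$ and $\xi_i$ are the numbers of chaotic photons in the two clones,
\begin{equation}
\nb_B=e^{-2\gamma}/2,\qquad \nb_C=e^{2\gamma}/2,
\end{equation}
and the coherent-state fidelities are $1/(1+\nb_B)$ and $1/(1+\nb_C)$. The Bell measurement of Ref.~\cite{FFM} yields $\eta_1=x_C-x_D$ and $\eta_2=p_C+p_D$. Displacing $B$ by these values returns the input.

We replace it by local measurements of the following kind. A \emph{symplectic lattice} $\Lambda\subset\mathbb R^{2n}$ is the image of $\sqrt{2\pi}\,\mathbb Z^{2n}$ under a symplectic matrix. For a basis $b_1,\dots,b_{2n}$ of $\Lambda$ the operators $W(b_i)$ commute. Their joint measurement, with $W(b_i)=e^{2\pi iz_i}$, will be called the \emph{modular measurement} of $\Lambda$. It is complete, because a Gaussian unitary followed by the Zak transform \cite{Zak} identifies the $n$-mode Hilbert space with $L^2([0,1)^{2n})$.

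Suppose that all outputs except Bob's undergo modular measurements, with joint outcome $z$. Let $E(z)$ be the density of the measurement induced on the input. Below, $E(z)$ is always an absolutely convergent Fourier series, and hence bounded. By completeness, an input $\psi$ leaves Bob with a vector $K_z\psi$, where $\|K_z\psi\|^2=\langle\psi|E(z)|\psi\rangle$. For almost all $z$ this holds on a countable dense set of inputs, so $K_z$ extends to a bounded operator. Its polar decomposition is
\begin{equation}\label{polar}
K_z=J_z\sqrt{E(z)},
\end{equation}
with a partial isometry $J_z$ that Bob can undo.

Now let the holders of $C$ and $D$ each measure $x$ and $p$ modulo $\ell=\sqrt{2\pi}$. We claim that \emph{Bob can then restore any input exactly, with the heralded and input-independent probability}
\begin{equation}\label{P}
P=\Big[\sum_{a\in\mathbb Z}(-1)^ae^{-\pi\nb_Ca^2}\Big]^2>0 .
\end{equation}

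To prove this, label the four outcomes by $u_1=x_C/\ell$, $u_2=p_C/\ell$ and $y_i=\eta_i/\ell$, all modulo $1$. The Fourier coefficients of $E(u,y)$ are the averages, over the vacuum modes, of
\[
e^{i\ell a_1x_C}e^{i\ell b_2\eta_2}\,e^{i\ell a_2p_C}e^{i\ell b_1\eta_1},\qquad a_i,b_i\in\mathbb Z .
\]
By Eq.~(\ref{noise}) they equal $e^{i\ell a_1x_A}e^{i\ell a_2p_A}c_{a_1b_2}c_{a_2b_1}$, where
\[
c_{ab}=(-1)^{ab}\exp(-\pi\nb_Ca^2-\pi\nb_Bb^2).
\]
Therefore
\begin{equation}
E(u,y)=G(y_2,x_A/\ell-u_1)\,G(y_1,p_A/\ell-u_2),
\end{equation}
with $G(y,v)=\sum_{a,b}c_{ab}e^{2\pi i(av-by)}$. The two factors commute, since they are periodic functions of $x_A$ and $p_A$ with period $\ell$.

Let $f>0$ be such that $f^2$ is the centered normal density with variance $\nb_B/2\pi$. Using $4\nb_B\nb_C=1$, one finds $\int f(y+a)f(y)e^{2\pi iby}dy=c_{ab}$. Comparing Fourier coefficients gives
\begin{equation}
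G(y,v)=\Big|\sum_{k\in\mathbb Z}f(y+k)e^{2\pi ikv}\Big|^2 .
\end{equation}
Put $q=e^{-\pi/(2\nb_B)}$ and $w=q^{2y}e^{2\pi iv}$. By Jacobi's triple product, the sum equals
\[
f(y)\prod_{j\ge1}(1-q^{2j})(1+q^{2j-1}w)(1+q^{2j-1}/w).
\]
The modulus of every factor is smallest at $v=1/2$. Hence
\[
E(u,y)\ge\lambda(y):=G(y_1,\tfrac12)\,G(y_2,\tfrac12).
\]

Whenever $\lambda>0$, Bob applies the filter $\sqrt\lambda\,E^{-1/2}J_z^\dagger$, which has norm at most one. By Eq.~(\ref{polar}), the total operation in the case of success is $\sqrt\lambda$ times the identity. The success probability is $\int\lambda\,du\,dy=[\sum_a(-1)^ac_{a0}]^2$, which is Eq.~(\ref{P}). It is positive by the triple product.

For the symmetric cloner, $P=(1-2e^{-\pi/2}+2e^{-2\pi}-\cdots)^2\approx0.3457$. The qubit protocol of Ref.~\cite{Bruss01} succeeds with probability $1/3$.

\section{Criterion for deterministic reversal}

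We now let the machine act on $N$ inputs, and allow each eavesdropper to measure her own $N$ modes collectively. The machine may be any Gaussian unitary acting on some input modes and on ancillas in vacuum. Each of $m$ eavesdroppers receives one output mode per use, and Bob receives the rest. The quadratures of the eavesdroppers are
\begin{equation}
r_E=Xr_A+\zeta .
\end{equation}
The noise $\zeta$ acts on the ancillas. It has zero mean, covariance matrix $Y$, and commutators $[\zeta,\zeta^T]=i\Delta$ with $\Delta=\Omega-X\Omega X^T$. We assume $Y>0$.

For a nonempty set $T$ of eavesdroppers, let $X_T$, $Y_T$, $\Delta_T$ be the corresponding blocks. The eigenvalues of $Y_T^{-1}\Delta_T$ are $\pm i\kappa_l$, $l=1,\dots,|T|$, and $0\le\kappa_l\le2$ by the uncertainty relation. Define
\begin{equation}\label{h}
h(T)=\frac12\ln\det Y_T+\sum_l\varphi(\kappa_l),
\end{equation}
where $\varphi(\kappa)=\ln\kappa+g(1/\kappa-1/2)$ and $g(t)=(t+1)\ln(t+1)-t\ln t$. By continuity, $\varphi(0)=1$.

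For the moment, let eavesdropper $j$ share $k_j\ge0$ ebits with Bob, and write $k_T=\sum_{j\in T}k_j$. Let $F$ be the fidelity of the restored state with the input, minimized over \emph{all} pure states of the $N$ inputs and a reference system $R$. We make three claims.

(a) \emph{For each $\delta>0$ there is $c>0$ such that, for all $N$ and $k_j$, one modular measurement per eavesdropper and an operation by Bob achieve $1-F\le\sum_{T\ne\emptyset}\min(\epsilon_T,\epsilon_T')$, where}
\begin{align}
\epsilon_T&=2^{-k_T/2}\det(2Y_T)^{-N/4},\label{eps2}\\
\epsilon_T'&=2^{-k_T/2}e^{-N[h(T)-\delta]/2}+2^{|T|+1}e^{-cN}.\label{eps1}
\end{align}

(b) \emph{A protocol of the same kind achieves}
\begin{equation}\label{Fb}
F\ge\Big[1+\sum_{T\ne\emptyset}\epsilon_T^2\Big]^{-1}.
\end{equation}

(c) \emph{If $h(T)+\limsup_N(k_T/N)\ln2<0$ for some $T$, then $F\to0$ for all LOCC protocols.}

Thus reversal is possible if all the numbers $h(T)+(k_T/N)\ln2$ stay above a positive constant, and impossible if one of them stays below a negative constant. The bound (\ref{eps2}) will be needed for a set $T$ with $h(T)=0$.

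We begin with the protocol. Eavesdropper $j$ stores her halves of the ebits in the lowest $2^{k_j}$ Fock states of an extra mode, whose state $\pi_j$ then has purity $2^{-k_j}$. She performs the modular measurement of a lattice $\Lambda_j\subset\mathbb R^{2(N+1)}$ on her $N+1$ modes and announces the result. Bob undoes $J_z$, so that the Kraus operators of the whole procedure are $\sqrt{E(z)}$.

Let $\mu=(\mu_1,\dots,\mu_m)$ run through $\Lambda_1\times\dots\times\Lambda_m$, with integer coordinates $a$ in the chosen bases. The products $\prod_iW(b_i)^{a_i}=s(\mu)W(\mu)$, with signs $s(\mu)=\pm1$, form a representation of this abelian group. Their eigenvalues are $e^{2\pi ia\cdot z}$. Write $\tilde\mu$ for the components of $\mu$ on the outputs of the machine and $\mu_j'$ for those on the extra modes. When they act on $\tilde\mu$, the symbols $X$, $Y$ and $\zeta$ refer to all $N$ uses. Averaging over the ancillas, as in Section II, gives
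\begin{align}
E(z)&=\sum_\mu\chi(\mu)U_\mu(z),\label{E}\\
U_\mu(z)&=s(\mu)e^{-2\pi ia\cdot z}\,W_A(X^T\tilde\mu),\nonumber\\
\chi(\mu)&=e^{-\tilde\mu^TY\tilde\mu/2}\prod_j\Tr[\pi_jW(\mu_j')].\nonumber
\end{align}
Since $\chi$ is a Schwartz function, the series converges absolutely.

The next step removes all dependence on the input state. The product $U_\mu U_\nu$ equals $U_{\mu+\nu}$ up to a constant phase, and $U_\mu^\dagger$ equals $U_{-\mu}$ up to a sign. The norm closure of the span of the $U_\mu$ is therefore a $C^*$-algebra of operator-valued functions of $z$. Since $\int U_\mu(z)dz=\delta_{\mu0}\openone$, every element $Q$ of this algebra satisfies
\begin{equation}\label{tau}
\int Q(z)\,dz=\tau(Q)\openone
\end{equation}
with a \emph{number} $\tau(Q)$. The state $\tau$ is a trace, because $\tau(U_\mu U_\nu)$ vanishes unless $\nu=-\mu$, in which case the two factors commute. So $\|Q\|_p=\tau(|Q|^p)^{1/p}$ obeys the triangle inequality for $p=1,2$. Moreover $\|Q\|_1\le\|Q\|_2$ and $\|\sum c_\mu U_\mu\|_2^2=\sum|c_\mu|^2$.

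For any pure state $\psi$ of the inputs and $R$, the fidelity is $\int\langle\psi|\sqrt{E(z)}|\psi\rangle^2dz$. By convexity and Eq.~(\ref{tau}), this is at least $\tau(\sqrt E)^2$. We have $\tau(E)=1$ and $(\sqrt t-1)^2\le|t-1|$, so that $\tau(\sqrt E)\ge1-\|E-1\|_1/2$. H\"older's inequality also gives $1\le\tau(\sqrt E)^{2/3}\tau(E^2)^{1/3}$. Hence
\begin{equation}\label{twobounds}
1-F\le\|E-1\|_1,\qquad 1/F\le\|E\|_2^2 .
\end{equation}

We now choose the lattices independently at random. Siegel's mean value formula for symplectic lattices \cite{MS,KY} states that, for the invariant probability measure on symplectic lattices in $\mathbb R^{2n}$ and any nonnegative integrable $f$,
\begin{equation}\label{siegel}
\mathbb E\sum_{\mu\in\Lambda\setminus\{0\}}f(\mu)=\int\frac{f(\mu)\,d\mu}{(2\pi)^n}.
\end{equation}
For a Schwartz function $\phi$ on the phase space of the eavesdroppers in $T$, let $Q_T[\phi]$ be the sum of $\phi(\mu)U_\mu$ over those $\mu$ that have $\mu_j\neq0$ exactly for $j\in T$. Applying Eq.~(\ref{siegel}) to each $j\in T$, we obtain
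\begin{equation}\label{second}
\mathbb E\|Q_T[\phi]\|_2^2=\int\frac{|\phi(\mu)|^2d\mu}{(2\pi)^{(N+1)|T|}} .
\end{equation}
Let $\chi_T$ be the restriction of $\chi$ to this phase space. Then
\begin{equation}\label{split}
E-1=\sum_{T\ne\emptyset}Q_T[\chi_T].
\end{equation}
For $\phi=\chi_T$, the integral (\ref{second}) is a Gaussian integral times the purities of the $\pi_j$, and it equals $\epsilon_T^2$. Thus $\mathbb E\|E\|_2^2=1+\sum_T\epsilon_T^2$. Some choice of lattices does at least as well as the average, which proves (b). We also obtain $\mathbb E\|Q_T[\chi_T]\|_1\le\epsilon_T$.

To prove (a), it remains to show that $\mathbb E\|Q_T[\chi_T]\|_1\le\epsilon_T'$. Bringing the antisymmetric matrix $Y_T^{-1/2}\Delta_TY_T^{-1/2}$ to normal form, we write the noise of one use as $\zeta_T=L\zeta'$ with $LL^T=Y_T$. The vector $\zeta'$ consists of $|T|$ independent pairs with unit covariance matrix and commutators $i\kappa_l$. A pair with $\kappa_l>0$ is $\sqrt{\kappa_l}$ times the quadratures of a thermal mode with $1/\kappa_l-1/2$ photons. Each of the $m_0$ pairs with $\kappa_l=0$ consists of two classical standard normal variables.

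The noise is thus a classical mixture, labeled by the list $\omega$ of photon numbers and classical values. Let $p(\omega)$ be its probability density and set
\[
\imath(\omega)=\frac12\ln\det Y_T+\sum_{\kappa_l>0}\ln\kappa_l-m_0\ln2\pi-\ln p(\omega).
\]
This variable is bounded below, and its mean is $h(T)$. By the Chernoff bound, its sum $I$ over the $N$ uses exceeds $N[h(T)-\delta]$ with probability at least $1-e^{-cN}$.

Choose a weight $0\le\theta\le1$ on the labels of all $N$ uses, supported where $I>N[h(T)-\delta]$. We take it compactly supported, smooth in the classical variables, and with mean $\langle\theta\rangle\ge1-2e^{-cN}$. Inserting the weights $\theta$ and $1-\theta$ into the mixture splits $\chi_T$ into two Schwartz functions, $\chi_T=\phi_1+\phi_2$.

For $\phi_1$ we evaluate Eq.~(\ref{second}) in the variables $L^T\tilde\mu$. We use Plancherel's theorem for the classical pairs, and $\int|\Tr\rho W(\nu)|^2d\nu/2\pi=\Tr\rho^2$ for the modes. By the definition of $\imath$, the result is
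\begin{equation}\label{good}
\mathbb E\|Q_T[\phi_1]\|_2^2=2^{-k_T}\langle\theta^2e^{-I}\rangle\le2^{-k_T}e^{-N[h(T)-\delta]}.
\end{equation}

For $\phi_2$ we use positivity. Given $T'\subseteq T$, let $\Sigma_{T'}$ be the sum of $\phi_2(\mu)U_\mu$ over all $\mu$ with $\mu_j=0$ for $j\notin T'$. Inclusion and exclusion give
\[
Q_T[\phi_2]=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\Sigma_{T'}.
\]
For fixed $z$, the operators $U_\mu(z)\otimes e^{i\tilde\mu^T\zeta}\otimes W(\mu')$ form a unitary representation of the lattice, because $Xr_A+\zeta$ obeys the canonical commutation relations. Take their expectation in the product of an input vector $\psi$, the noise state weighted by $1-\theta$, and the states $\pi_j$. This gives the summable positive definite function $\phi_2(\mu)\langle\psi|U_\mu(z)|\psi\rangle$. By Bochner's theorem, its sum over any subgroup is nonnegative. Hence $\Sigma_{T'}\ge0$ and $\|\Sigma_{T'}\|_1=\tau(\Sigma_{T'})=\langle1-\theta\rangle$. It follows that
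\begin{equation}\label{bad}
\|Q_T[\phi_2]\|_1\le2^{|T|+1}e^{-cN}.
\end{equation}
Equations (\ref{good}) and (\ref{bad}) give the bound $\epsilon_T'$. Together with Eqs.~(\ref{twobounds}) and (\ref{split}), this proves (a).

Finally we prove (c). Let every input mode be one half of a two-mode squeezed vacuum with quadrature variance $v$, the other half being in $R$. We first show that the entropies per use satisfy
\begin{equation}\label{limit}
\lim_{v\to\infty}[S(RT)-S(R)]=h(T).
\end{equation}
A Gaussian state with covariance matrix $\Gamma$ has entropy $\frac12\ln\det\Gamma+\sum\varphi(\kappa)$, where $\pm i\kappa$ are the eigenvalues of $\Gamma^{-1}\Omega$. This formula remains valid after a linear change of variables with unit determinant, if $\Omega$ is replaced by the new commutator matrix.

We replace the quadratures $r_T$ of the set $T$ by
\[
\tilde r=r_T-\sqrt{1-1/(4v^2)}\;X_TZr_R,
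\]
where $Z$ reverses the sign of all momenta. These variables are uncorrelated with $r_R$, and
\[
\Gamma=\Big(Y_T+\frac{X_TX_T^T}{4v}\Big)\oplus v\openone .
\]
The commutator matrix of $\tilde r$ tends to $\Delta_T$, and all other commutators stay bounded. The values $\kappa$ therefore tend to the $\kappa_l$, together with one zero for each mode of $R$. Each mode of $R$ contributes $\ln v+\varphi(1/v)$ to $S(R)$. Equation (\ref{limit}) follows from the continuity of $\varphi$.

Under the hypothesis of (c) we can now fix $v$ and $\delta>0$ such that $S(RT)+(k_T/N)\ln2<S(R)-2\delta$ for large $N$. Consider the cut between $RT$ and all other parties. By typicality, the initial pure state is within trace distance $o(1)$ of a state with Schmidt rank at most $d=e^{N[S(R)-\delta]}$ across this cut. LOCC cannot increase the Schmidt number. The fidelity with the target, $N$ squeezed vacua shared by $R$ and Bob, is then at most $o(1)$ plus the sum of the $d$ largest eigenvalues of the state of $R$. This sum tends to zero by the law of large numbers, which proves (c).

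\section{Total reversal of asymmetric cloning}

We return to the cloner (\ref{cloner}), with $B$, $C$ and $D$ at three sites that share no prior entanglement. Let it act on $N+k$ modes in an arbitrary joint state, of which $k$ specified modes may be given up. The error $\epsilon$ is half the diamond-norm distance between the whole procedure and the map that merely discards those $k$ modes. We claim the following, with positive constants $c,c'$ that depend only on $\gamma$.

(i) \emph{If $\nb_C>1/e$, an LOCC protocol achieves}
\begin{equation}\label{main}
\epsilon\le c'(e^{-cN}+e^{-ck}).
\end{equation}
\emph{If moreover $\nb_B<1/e$, then $\epsilon\le c'e^{-cN}$ with $k=0$.}

(ii) \emph{If $\nb_C<1/e$ and $k\le\beta N$, where $\beta g(\nb_C)<\ln[1/(e\nb_C)]$, then $\epsilon\to1$ for all LOCC protocols.}

The threshold $\nb_C=1/e$ corresponds to fidelity $e/(e+1)$ of the clone $C$. Below this fidelity, the number of modes given up depends on the accuracy but not on the length of the block. If their positions are chosen at random and $k$ is a large enough multiple of $\log N$, every individual mode is returned with error $O(N^{-1}\log N)$.

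There are three sets $T$ to examine. For $T=\{C\}$ we have $Y_T=\nb_C\openone$ and $\Delta_T=0$, so
\begin{equation}\label{hC}
h(\{C\})=\ln(e\nb_C).
\end{equation}
This is minus the coherent information of the channel from $A$ to $C$ at infinite energy \cite{HW}. For $T=\{D\}$, $\det(2Y_T)=(2\nb_B+2\nb_C)^2\ge4$. For $T=\{C,D\}$, the noise is related to $(\xi_1,\xi_2,\eta_1,\eta_2)$ by a matrix with determinant $\pm1$, so $\det(2Y_T)=(4\nb_B\nb_C)^2=1$.

Statement (ii) follows from Eq.~(\ref{hC}) and the proof of (c). We feed vacuum into the $k$ additional uses. Each of them adds entanglement entropy $g(\nb_C)$ across the cut, and the total still grows at a rate below $S(R)$. Hence $F\to0$, and $\epsilon\ge1-F$.

For statement (i), suppose first that $\nb_C>1/e$ and that $D$ shares $k_D$ ebits with Bob. We use Eq.~(\ref{eps1}) for $\{C\}$ and Eq.~(\ref{eps2}) for the other two sets, and obtain
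\begin{equation}\label{assisted}
1-F\le2^{-k_D/2}+c'e^{-cN}.
\end{equation}
The error in diamond norm is at most $\sqrt{1-F}$. It therefore suffices to extract a number of ebits proportional to $k$ from the $k$ modes that are given up, whatever their input was.

By Eq.~(\ref{cloner}), the commuting quadratures $d_1=x_B-x_D$ and $d_2=p_B+p_D$ equal $-\xi_1$ and $-\xi_2$. They are independent normal variables with variance $\sigma^2=\nb_C$, independent between the uses and independent of the input. We show that \emph{this property yields ebits whenever $\sigma^2<1$.}

Bob and the holder of $D$ each measure $x$ and $p$ modulo $\sqrt\pi$, with results $s_x$ and $s_p$. Each is left with a qubit whose Pauli operators are $\sigma_z=e^{i\sqrt\pi(x-s_x)}$ and $\sigma_x=e^{i\sqrt\pi(p-s_p)}$ \cite{GKP}. Together they learn $d_1$ and $d_2$ modulo $\sqrt\pi$. They keep the pair if both lie within a small fixed distance of multiples $j_1\sqrt\pi$ and $j_2\sqrt\pi$, which happens with a fixed positive probability. After a known Pauli correction,
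\[
\sigma_z\otimes\sigma_z=(-1)^{j_1},\qquad\sigma_x\otimes\sigma_x=(-1)^{j_2}.
\]
These observables commute with the measured ones, so their joint statistics with the acceptance test are those of $d_1,d_2$. After independent random bilateral Pauli rotations, the accepted pairs are thus independent copies of one Bell-diagonal state.

As the acceptance window shrinks, the fidelity of this state tends to $\Pi^2$, where, with $q=e^{-\pi/(2\sigma^2)}$,
\[
\Pi=\frac{\sum_jq^{4j^2}}{\sum_jq^{j^2}}=\frac12+\frac12\prod_{j\ge1}\Big(\frac{1-q^{2j-1}}{1+q^{2j-1}}\Big)^2 .
\]
The product shows that $\Pi$ decreases strictly with $\sigma^2$. Poisson summation gives $\Pi=1/\sqrt2$ at $\sigma^2=1$. For $\sigma^2<1$ a suitable window therefore gives fidelity above $1/2$.

Bell-diagonal pairs with fidelity above $1/2$ can be distilled at a positive rate by a fixed number of recurrence steps followed by hashing \cite{BDSW}. By Chernoff bounds on the numbers of surviving pairs and on the typical set in hashing, the error is exponentially small in $k$. The distilled ebits are almost pure, so they are decoupled from all other systems up to an exponentially small error. The reduced state of the other $N$ uses and the reference is unaffected. With Eq.~(\ref{assisted}), this proves Eq.~(\ref{main}) for $1/e<\nb_C<1$.

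The remaining case $\nb_C\ge1$ is contained in the range $\nb_B<1/e$. There a simpler protocol works, based on the lattice decoding argument of Ref.~\cite{HP}. The holder of $C$ measures a lattice $\Lambda\subset\mathbb R^{2N}$, and the holder of $D$ measures its mirror image under $x\to-x$. The products of their results give $e^{i\mu^T\eta}$ for all $\mu\in\Lambda$. They thus learn the vector $\eta$ of Bell variables modulo the lattice $\Omega\Lambda$. Bob displaces his modes by the shortest vector in this class.

The information that Bob uses is a coarse graining of the Bell measurement. The reversal is therefore exact whenever $\eta$ is itself the shortest vector. Choose $\nb_B<t<1/e$ and consider the ball of radius $\sqrt{2Nt}$. It contains $\eta$ except with exponentially small probability. By Eq.~(\ref{siegel}), the mean number of other members of the class in this ball is $(Nt)^N/N!\le(et)^N$. Some lattice therefore has exponentially small error, which completes the proof of (i).

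Above the threshold, (a) and (c) also give the exact price of total reversal. For $\nb_C<1/e$, the least rate of entanglement between $C$ and Bob that makes $F\to1$ possible is $\log_2[1/(e\nb_C)]$ ebits per mode, in the sense of an infimum.

\section{Distributed reversal of 1$\rightarrow$(M,M-1) CV cloning}

The symmetric machine with $M$ clones and $M-1$ anti-clones has the output annihilation operators \cite{FFM}
\begin{equation}\label{1M}
\begin{aligned}
A_{C_j}&=A+\sqrt{\tfrac{M-1}{M}}\,A_I^\dagger+\sum_{k=1}^{M-1}u_{jk}A_k,\\
A_{D_l}&=A^\dagger+\sqrt{\tfrac{M}{M-1}}\,A_I+\sum_{k=2}^{M-1}v_{lk}B_k .
\end{aligned}
\end{equation}
Here $A$ is the input and all other modes on the right are in vacuum. The matrices $u$ and $v$ are unitary when completed by the columns $u_{jM}=1/\sqrt M$ and $v_{l1}=1/\sqrt{M-1}$. Bob holds one clone. In Ref.~\cite{FFM} the other outputs are held in pairs, whereas we give each of them to a different eavesdropper. We claim that \emph{the bound (\ref{main}) holds for every $M\ge2$, with constants that depend only on $M$.} The case $M=2$ was treated in Section IV, so let $M\ge3$.

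By Eq.~(\ref{1M}), twice the covariance of the $x$ noises is $\delta_{jj'}+1-2/M$ for two clones, $\delta_{ll'}+1$ for two anti-clones, and $1$ for a clone and an anti-clone. The $p$ noises have the same covariances after a change of sign on the anti-clones, and they are uncorrelated with the $x$ noises.

Let $T$ contain $L$ clones and $K$ anti-clones, with $0\le L,K\le M-1$. The above matrix, restricted to $T$, differs from the identity only on the vectors that are constant on the clones and constant on the anti-clones. Its determinant is
\begin{align}
\sqrt{\det(2Y_T)}&=(1+L-2L/M)(1+K)-LK\nonumber\\
&=\frac{(K+1)(M-L)+L(M-1-K)}{M}.\label{det}
\end{align}
This equals $1$ when $T$ contains all eavesdroppers.

For every other nonempty $T$, the numerator is at least $2(M-1)$. Indeed, it is at least $2M$ if $L=0$ and $K\ge1$, or if $K=M-1$ and $L\le M-2$. On the remaining square $1\le L,K+1\le M-1$ it is linear in each variable. Its minimum is thus attained at a corner, where it equals $2(M-1)$ or $1+(M-1)^2\ge2(M-1)$.

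If one anti-clone holder shares $k_D$ ebits with Bob, Eq.~(\ref{Fb}) now gives the explicit bound
\begin{equation}\label{FM}
F\ge\Big[1+2^{-k_D}+4^{M-1}\Big(\frac{M}{2M-2}\Big)^{N}\Big]^{-1}.
\end{equation}
For $M\ge3$ the last term decays exponentially. Even with $k_D=0$, an entire block of arbitrary length is restored with fidelity at least $1/2-o(1)$, and no mode is given up.

For Bob's clone and any anti-clone $D$, the input cancels in $x_B-x_D$ and $p_B+p_D$. These commuting quadratures are independent normal variables with variance $\sigma^2=(M-1)/M<1$. The distillation of Section IV therefore supplies the ebits from $k$ additional uses, and the claim follows.

\section{Conclusions}

We have shown that the reversal of Gaussian cloning does not require a joint measurement on a clone and an anti-clone. A single use of the $1\rightarrow2$ cloner can be undone exactly by separate modular measurements and a local filter, with the probability (\ref{P}). Long blocks can be undone deterministically, apart from a bounded number of modes, if the eavesdropper's clone has fidelity below $e/(e+1)$. Above this fidelity no LOCC protocol can do so. All symmetric $1\rightarrow M$ cloners are reversible with their outputs completely separated. These statements hold for arbitrary inputs, with no bound on the energy.

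The protocols assume ideal modular measurements and non-Gaussian operations by Bob, and are more demanding than the homodyne scheme of Ref.~\cite{FFM}. The single-use protocol is explicit. The multimode lattices are only shown to exist, and we make no claim about efficient decoding.

Several questions remain. We have not optimized the conditional success probability, decided the case $\nb_C=1/e$, or treated partial reversal by a subset of separated eavesdroppers. We also do not know whether the few modes given up in Eq.~(\ref{main}) can be saved when $\nb_B\ge1/e$, a range that includes the symmetric cloners.

\end{document}
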